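\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\DT}{\mathrm{DT}}

\begin{document}

\title[Vertices in triangles: a short proof]
{Many vertices in triangles in a sparse random graph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty, van der Hofstad and den Hollander determined, to second order, the logarithm of
the probability that at least $q$ vertices of $G(n,\lambda/n)$ lie in triangles. In this paper
we prove their theorem by a short induction, which replaces their graph decomposition, their
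enumeration and their variational problem. The error term improves from $o(n^{19/20})$ to
$O(n^{2/3})$, which is best possible. As a byproduct, we recover their two theorems on the
structure of the conditioned graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A sparse Erd\H{o}s--R\'enyi random graph has few triangles, whereas networks met in practice
have many. Conditioning on a large triangle count does not close this gap, because the extra
triangles gather in a small near-clique (see \citet{CHH21} and \citet{GHN22}). A better statistic
is the number $V_T(G)$ of vertices of $G$ that lie in a triangle. The leading term of its
logarithmic upper tail was found by \citet{CHH21}. The next term is the main theorem of
\citet{CHH24}, who use it to build sparse exponential random graphs with any prescribed fraction
of vertices in triangles. Recent work on neighbouring questions includes \citet{LPY26} on point
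probabilities in the lower tail of the triangle count, and \citet{LLL26} on sparse exponential
random graphs with a triangle reward and a two-star penalty.

The difficult half of the theorem of \citet{CHH24} is the upper bound, and theirs is the only
proof of it that we know. It passes to an edge-minimal subgraph with $q$ vertices in triangles,
called $q$-basic, and shows that the vertices of such a graph split into four classes with
prescribed structure. It then counts the $q$-basic graphs with given class sizes, and optimises
over the sizes with Lagrange multipliers.

\subsection{Goal and innovation of the present paper}

Our goal is a proof that needs none of these steps. We fix a set $U$ of vertices first, and bound
the probability that each of them lies in a triangle. To do so we pick a vertex of $U$, sum over
the triangles through it, and delete that triangle from $U$. The point is that only two facts
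about the edges found so far need to be remembered: there are at most $3n$ of them, and they do
not touch what is left of $U$. This gives a three-term recursion, which is solved by completing
a square.

Several ingredients have precedents. The four cases in our recursion correspond to the four
vertex classes of \citet[Lemma 2.5]{CHH24}. Planting copies of a subgraph one at a time, with a
bound that is uniform in the edges already planted, goes back to the moment method of
\citet{JOR04}. Removing the block that contains a given element, and then bounding ratios of
consecutive terms, is classical in the enumeration of involutions \citep{CHM51}. For the lower
bound, which was already short, we keep the argument of \citet[Section 2.3]{CHH24}, credited there
to the referees, and adapt it to values of $q$ that are not multiples of $3$. The change of measure
in Section~\ref{sec:edges} is also theirs. The only outside results that we use are Stirling's
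formula and Harris' inequality.

\subsection{Organisation}

Section~\ref{sec:main} contains the statements and all the proofs. In Section~\ref{sec:disc} we
explain where the saving comes from and mention some questions that we leave open.

\section{Large number of vertices in triangles}
\label{sec:main}

Fix $\lambda\in(0,\infty)$, and let $G_n$ be the random graph on $[n]$ in which each edge is
present independently with probability $p=\lambda/n$. We assume that $n\geq 2\lambda$, so that
$p\leq\frac12$. With $x!=\Gamma(x+1)$, put
\begin{equation}
\label{eq:M}
M_{n,q}=\frac{n(n-1)\cdots(n-q+1)}{6^{q/3}\,(q/3)!}\,p^q .
\end{equation}
When $3$ divides $q$, this is the expected number of families of $q/3$ vertex-disjoint triangles
in $G_n$.

The results are stated in Section~\ref{sec:thms}. The whole proof of the main one,
Theorem~\ref{thm:main}, is in Sections~\ref{sec:ub}--\ref{sec:lb}. The other two are proved in
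Sections~\ref{sec:disjoint}--\ref{sec:edges}.

\subsection{Main theorems}
\label{sec:thms}

We begin with the tail estimate:

\begin{thm}[Upper tail for the number of vertices in triangles]
\label{thm:main}
There is a constant $C=C(\lambda)$, bounded on compact subsets of $(0,\infty)$, such that for all
integers $3\leq q\leq n$,
\begin{equation}
\label{eq:main}
\frac{M_{n,q}}{Cn^5}\;\leq\;\PP(V_T(G_n)=q)\;\leq\;\PP(V_T(G_n)\geq q)
\;\leq\;M_{n,q}\,\e^{Cq^{2/3}} .
\end{equation}
Consequently, uniformly over the integers $0\leq q\leq n$,
\begin{equation}
\label{eq:uniform}
\PP(V_T(G_n)\geq q)=M_{n,q}\,\e^{O(n^{2/3})},
\end{equation}
and, for $a\in(0,1)$,
\begin{equation}
\label{eq:log}
\begin{aligned}
\log\PP(V_T(G_n)\geq an)
&=-n(1-a)\log(1-a)-\tfrac13an\log(\tfrac13an)\\
&\qquad-an\big(\tfrac23+\tfrac13\log6\big)+an\log\lambda+O(n^{2/3}).
\end{aligned}
\end{equation}
\end{thm}

\noindent
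With $o(n^{19/20})$ in place of $O(n^{2/3})$, \eqref{eq:uniform}--\eqref{eq:log} are Theorem 2.1 of
\citet{CHH24}. The bounds on $\PP(V_T(G_n)=q)$ are the form in which that theorem is applied to
exponential random graphs.

The next two results describe the conditioned graph. They are Theorem 2.2 and a quantitative form
of Theorem 2.3 of \citet{CHH24}. Write $\DT(G)$ for the largest size of a family of vertex-disjoint
triangles in $G$, and $e(G)$ for the number of edges of $G$.

\begin{thm}[Disjoint triangles in the conditioned graph]
\label{thm:disjoint}
For $a\in(0,1)$ there is a constant $C=C(a,\lambda)$ such that, for all large $n$ and all
$\varepsilon>0$,
\[
\PP\big(\DT(G_n)\leq\tfrac13(a-\varepsilon)n \,\big|\, V_T(G_n)\geq an\big)
\leq\exp\big(-\tfrac16\varepsilon n\log n+Cn\big).
\]
\end{thm}

\begin{thm}[Edges in the conditioned graph]
\label{thm:edges}
For $a\in(0,1)$ there is a constant $C=C(a,\lambda)$ such that, for all large $n$,
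\[
\PP\big(|e(G_n)-(a+\tfrac12\lambda)n|\geq Cn^{5/6}\,\big|\,V_T(G_n)\geq an\big)
\leq 2\exp(-n^{2/3}).
\]
\end{thm}

\subsection{Upper bound in Theorem \ref{thm:main}}
\label{sec:ub}

Call $U\subseteq[n]$ \emph{covered} if each of its vertices lies in a triangle of $G_n$. These
triangles need not be contained in $U$. For a set $F$ of edges of $K_n$, let $\PP_F$ be the law
of $G_n$ given that all edges of $F$ are present. Put $W_0=1$ and
\begin{equation}
\label{eq:W}
W_m=\prod_{j=1}^m\tfrac12\big((2j)^{1/3}+\lambda+3\big)^2 .
\end{equation}
The upper bound rests on the following lemma:

\begin{lem}[Covering a given set]
\label{lem:cover}
Let $U\subseteq[n]$ have $m$ elements, and let $F$ be a set of at most $3(n-m)$ edges, none of
which has an endpoint in $U$. Then $\PP_F(U\text{ is covered})\leq p^mW_m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\geq1$ and fix $v\in U$. If $U$ is
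covered, then some triangle $\Delta=vxy$ of $K_n$ is present, so that
\begin{equation}
\label{eq:step}
\PP_F(U\text{ is covered})\leq\sum_{\Delta\ni v}p^{|E(\Delta)\setminus F|}\;
\PP_{F\cup E(\Delta)}\big(U\setminus V(\Delta)\text{ is covered}\big).
\end{equation}
The induction hypothesis applies to every term: $U$ has lost at least one vertex, $F$ has gained
at most three edges, and these do not touch $U\setminus V(\Delta)$. Since $vx,vy\notin F$, there
are four kinds of terms:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
the pair $\{x,y\}$ & number of pairs & $|E(\Delta)\setminus F|$ & $|U\setminus V(\Delta)|$\\
\hline
both in $U$ & $\frac12(m-1)(m-2)$ & $3$ & $m-3$\\
exactly one in $U$ & $\leq(m-1)n$ & $3$ & $m-2$\\
neither in $U$, $xy\notin F$ & $\leq\frac12n^2$ & $3$ & $m-1$\\
neither in $U$, $xy\in F$ & $\leq3n$ & $2$ & $m-1$
\end{tabular}
\end{center}
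As $np=\lambda$, the sum in \eqref{eq:step} is therefore at most $p^m$ times
\begin{equation}
\label{eq:rec}
\tfrac12(m-1)(m-2)\,W_{m-3}+\lambda(m-1)\,W_{m-2}+\big(\tfrac12\lambda^2+3\lambda\big)W_{m-1},
\end{equation}
where terms with a negative index are absent. Put $s=(2m)^{1/3}$. For $1\leq j\leq m$ we have
$W_j/W_{j-1}\geq\frac12(2j)^{2/3}\geq j/s$, that is, $jW_{j-1}\leq sW_j$. Using this twice in the
first term and once in the second, we bound \eqref{eq:rec} by
\[
\big(\tfrac12s^2+\lambda s+\tfrac12\lambda^2+3\lambda\big)W_{m-1}
\leq\tfrac12(s+\lambda+3)^2\,W_{m-1}=W_m. \qedhere
\]
\end{proof}

If $V_T(G_n)\geq q$, then some set of $q$ vertices is covered. Lemma~\ref{lem:cover} with
$F=\emptyset$ thus gives
\begin{equation}
\label{eq:union}
\PP(V_T(G_n)\geq q)\leq\binom nq p^q\,W_q .
\end{equation}
The $j$th factor in \eqref{eq:W} is at most $(j^2/2)^{1/3}\exp(2(\lambda+3)j^{-1/3})$, and
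$\sum_{j\leq q}j^{-1/3}\leq\frac32q^{2/3}$. Hence
\[
W_q\leq\frac{q!}{2^{q/3}(q!)^{1/3}}\,\e^{3(\lambda+3)q^{2/3}}
\leq\frac{q!}{6^{q/3}(q/3)!}\,\e^{Cq^{2/3}},
\]
because $3^{q/3}(q/3)!/(q!)^{1/3}=O(q^{1/3})$ by Stirling's formula. Together with
\eqref{eq:union}, this is the upper bound in \eqref{eq:main}.\qed

\subsection{Lower bound in Theorem \ref{thm:main}}
\label{sec:lb}

We plant disjoint triangles and forbid all others. For the second step we use the inequality of
\citet{Har60}: if edges are present independently, then the probability of an intersection of
decreasing events is at least the product of their probabilities.

Write $q=3k+r$ with $k\geq1$ and $r\in\{0,1,2\}$, and consider the disjoint union of $k-1$ triangles
and one clique on $3+r$ vertices. This graph has $q$ vertices, at most $q+5$ edges, and at most
$20\cdot6^kk!\leq20\cdot6^{q/3}(q/3)!$ automorphisms. So it has at least $M_{n,q}/(20p^q)$ copies
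in $K_n$.

For each copy $H$, let $A_H$ be the event that $G_n$ and $H$ have the same triangles. Since $H$ is
the union of its triangles, these events are disjoint, and each implies $V_T(G_n)=q$. A triangle
of $K_n$ that is not in $H$ has at most one edge in $H$, because the components of $H$ are cliques.
At most $2n^2$ triangles have one edge in $H$, as $H$ has maximum degree at most $4$, and at most
$n^3$ have none. Harris' inequality under $\PP_{E(H)}$, and $1-x\geq\e^{-2x}$ for
$0\leq x\leq\frac12$, give
\begin{equation}
\label{eq:harris}
\PP(A_H)\geq p^{e(H)}(1-p^2)^{2n^2}(1-p^3)^{n^3}\geq p^{e(H)}\,\e^{-4\lambda^2-2\lambda^3}.
\end{equation}
Summing over $H$ and using $e(H)\leq q+5$, we obtain the lower bound in \eqref{eq:main}.

Now \eqref{eq:uniform} is immediate for $q\geq3$. It also holds for $q\leq2$, because then
$\PP(V_T(G_n)=3)\leq\PP(V_T(G_n)\geq q)\leq1$, and $M_{n,0},\dots,M_{n,3}$ are all of order $1$.
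Finally, \eqref{eq:log} follows on taking $q=\lceil an\rceil$ and inserting
$\log x!=x\log x-x+O(\log n)$ into \eqref{eq:M}. Theorem~\ref{thm:main} is proved.\qed

\begin{rmk}[The error term is optimal]
\label{rmk:sharp}
Let $q=\lceil an\rceil$, fix $\delta>0$, and write $q=3k+5b$ with integers $k$ and
$b=\delta n^{2/3}+O(1)$. Repeat the above argument for the disjoint union of $k$ triangles and $b$
bowties, a bowtie being two triangles with one common vertex. This graph has $q+b$ edges and
$6^kk!\,8^bb!$ automorphisms. There are now also $4b$ triangles with exactly two edges in $H$, which
add a factor $(1-p)^{4b}=1-o(1)$ to \eqref{eq:harris}. Since $(q/3)!\geq k^{5b/3}k!$ by
log-convexity of $\Gamma$, there is a $c>0$ such that
\[
\frac{\PP(V_T(G_n)=q)}{M_{n,q}}\geq c\,\frac{p^b\,6^{5b/3}\,(q/3)!}{k!\,8^b\,b!}
\geq c\,\Big(\frac{p\,(6k)^{5/3}}{8b}\Big)^b .
\]
The last fraction tends to $\lambda(2a)^{5/3}/(8\delta)$, which exceeds $\e$ when $\delta$ is small.
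So the error in \eqref{eq:log} is positive and of order exactly $n^{2/3}$.
\end{rmk}

\subsection{Disjoint triangles: proof of Theorem \ref{thm:disjoint}}
\label{sec:disjoint}

We may assume that $\varepsilon\leq a$. Suppose that $V_T(G_n)\geq an$ and
$\DT(G_n)\leq\frac13(a-\varepsilon)n$, and take a covered set $U$ with $|U|\geq an$. Until $U$ is
exhausted, choose triangles $\Delta_1,\Delta_2,\dots$ of $G_n$ such that
\begin{equation}
\label{eq:rule}
\Delta_i\text{ contains the least vertex of }
U\setminus\big(V(\Delta_1)\cup\dots\cup V(\Delta_{i-1})\big).
\end{equation}
The triangles that remove three new vertices from $U$ are vertex-disjoint, and the others remove at
most two. The number of steps is therefore at least $\frac12(|U|-\DT(G_n))$, and hence at least
$\ell=\lceil\frac13an+\frac16\varepsilon n\rceil$. Note that $\ell\leq n$.

Now fix $U$, and fix triangles $\Delta_1,\dots,\Delta_{i-1}$ of $K_n$ with $i\leq\ell$. Their edge
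set $F$ has at most $3n$ elements and does not touch the vertex $v$ prescribed by \eqref{eq:rule}.
Thus
\[
\sum_{\Delta\ni v}p^{|E(\Delta)\setminus F|}\leq n^2p^3+3np^2\leq K/n,
\qquad K=1+\lambda^3+3\lambda^2 .
\]
So the expected number of sequences of $\ell$ triangles of $G_n$ that satisfy \eqref{eq:rule} is at
most $(K/n)^\ell$. Summing over $U$, we get
\[
\PP\big(\DT(G_n)\leq\tfrac13(a-\varepsilon)n,\ V_T(G_n)\geq an\big)
\leq(2K)^n\,n^{-an/3-\varepsilon n/6}.
\]
It remains to divide by $\PP(V_T(G_n)\geq an)$, which is $n^{-an/3}\e^{O(n)}$ by \eqref{eq:log}.\qed

\subsection{The number of edges: proof of Theorem \ref{thm:edges}}
\label{sec:edges}

We follow \citet[Section 2.5]{CHH24}. For $|t|\leq1$, let $\PP'$ be the law of the random graph
with edge probability $p'=p\e^t/(1-p+p\e^t)=p\,\e^{t+O(1/n)}$. Then
\[
\EE\big[\e^{te(G_n)}\,\big|\,V_T(G_n)\geq an\big]
=(1-p+p\e^t)^{\binom n2}\,\frac{\PP'(V_T(G_n)\geq an)}{\PP(V_T(G_n)\geq an)} .
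\]
The first factor on the right is $\exp(\frac12\lambda n(\e^t-1)+O(1))$. Since $np'$ stays in a
compact subset of $(0,\infty)$, \eqref{eq:main} shows that the second is
$(p'/p)^{\lceil an\rceil}\e^{O(n^{2/3})}$, uniformly in $t$. With
$X=e(G_n)-(a+\frac12\lambda)n$ and $\e^t-1-t\leq t^2$, it follows that
\[
\log\EE\big[\e^{tX}\,\big|\,V_T(G_n)\geq an\big]\leq\tfrac12\lambda nt^2+O(n^{2/3}).
\]
Markov's inequality with $t=\pm n^{-1/6}$ now gives the theorem.\qed

\section{Discussion and open problems}
\label{sec:disc}

\subsection{Discussion of the proof}

Three features make the upper bound short. First, the triangles may leave $U$. We can therefore take
$|U|=q$ exactly, and need not sum over the possible values of $V_T(G_n)$. Second, each triangle is
found through a vertex that no earlier triangle has touched, so that two of its edges are
automatically new. This is why no minimal subgraph has to be extracted or described. Third, the four
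kinds of triangles are compared within a single step, where their weights $\frac12s^2$, $\lambda s$,
$\frac12\lambda^2$ and $3\lambda$ are simply added. We never record how many of each kind occur, so
there is nothing to optimise. The first weight produces $M_{n,q}$. The second is smaller by a factor
of order $m^{-1/3}$, and the sum of these factors over $m\leq q$ is the error term.

\subsection{Open problems}

Remark~\ref{rmk:sharp} gives the order of the next term in \eqref{eq:log}. We have not identified
its coefficient, nor the asymptotics of $\PP(V_T(G_n)=q)$ up to a factor $1+o(1)$. An estimate of
that precision, locally uniform in $\lambda$, would allow $t$ of order $n^{-1/2}$ in
Section~\ref{sec:edges}. This is the scale of the central limit theorem for the number of edges that
\citet{CHH24} ask for. Their conjecture on the local limit of the conditioned graph is also not
addressed here.

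\end{document}
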